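\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\zd}{{\mathbb Z}^d}
\newcommand{\rd}{{\mathbb R}^d}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\A}{{\cal A}}
\newcommand{\pf}{{\bf Proof.}\ }
\newcommand{\epf}{~$\Diamond$\medskip}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\centerline{\Large\bf Multivariate Subdivision Schemes}
\centerline{\Large\bf with Nonnegative Masks Admit}
\centerline{\Large\bf No Efficient Convergence Criterion}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The convergence of a subdivision scheme with a nonnegative mask depends only on
the support of the mask. For univariate dyadic schemes it is decided by a
greatest common divisor and a condition on the two end points. We prove that no
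criterion of this kind exists in several variables. For each fixed dilation
$pI_d$ with $p,d\ge2$, in particular for bivariate dyadic schemes, deciding
uniform convergence is EXPSPACE-complete if the support is given as a list of
points, and PSPACE-complete if the mask is given as a full array. The first
statement excludes a polynomial time criterion without any unproved hypothesis.
Both statements also hold, in any dimension, for each dilation matrix whose
eigenvalues are at least 60 in modulus. For the dilations $pI_d$ we obtain the
same lower bounds for the continuity of the refinable function. We also construct
convergent nonnegative masks of width $N$ for which no difference scheme contracts
during the first $\exp(N^c)$ steps, and whose refinable functions have H\"older
exponent at most $\exp(-N^c)$.
\end{abstract}

MSC 41A30, 42C40, 65D17, 68Q17

\subsection*{1. Introduction}

The subject of this paper is the uniform convergence of scalar subdivision schemes
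with nonnegative masks. Once the sum rule of order zero holds, the convergence of
such a scheme depends only on the support $\Omega$ of its mask. The problem is to
say which supports give convergent schemes. It goes back to Micchelli and
Prautzsch~\cite{MP} and to Cavaretta, Dahmen and Micchelli~\cite{CDM}.

In the univariate dyadic case the answer is simple. If $\min\Omega=0$ and
$\max\Omega=N$, the scheme converges if and only if $\gcd\Omega=1$ and the
coefficients $a_0,a_N$ are less than 1. This was proved by X.~Zhou~\cite{Z1},
after partial results of Melkman~\cite{Me}, Wang~\cite{Wa} and others. In several
variables convergence is known for supports of special shapes, such as
zonotopes~\cite{CDM},~\cite{Z2} and certain convex sets~\cite{CZ}. For arbitrary
supports and dilation matrices, Jia and D.-X.~Zhou~\cite{JZ} gave a finite test,
which inspects exponentially long products of stochastic matrices. Another general
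method is to look for a contractive power of a difference scheme. Dyn and
Skopina~\cite{DS} made this method constructive for all dilation matrices.

We show that the multivariate problem has no efficient solution, and we determine
its complexity. Fix $M=pI_d$ with $p,d\ge2$, or any dilation matrix whose
eigenvalues are at least 60 in modulus. Then deciding convergence from the list of
the points of $\Omega$ is EXPSPACE-complete. So it cannot be done in polynomial
time, or even in polynomial space, whereas Zhou's criterion takes polynomial time.
If the mask is written as a full array, zeros included, the problem is
PSPACE-complete.

The closest lower bound known to us is due to Blondel and Olshevsky~\cite{BO}: it
is NP-hard to decide whether all infinite products of given stochastic matrices
tend to rank one. There the matrices can be chosen freely. The matrices of a scalar
subdivision scheme are all read off one sequence, and every point added to $\Omega$
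acts at every position and at every level. Our main work is to build a support in
which all unintended combinations of points are harmless.

The paper is organized in the following way. Section 2 contains the notation. In
Section 3 we express convergence in terms of lattice paths, in the spirit
of~\cite{Me},~\cite{JZ},~\cite{Wa}, and we encode computations by forbidden words,
following the method of Meyer and Stockmeyer~\cite{MS}. The ideas of that section
are known, but we need them in a particular form.

Section 4 is the main part. It gives two algorithms, one for each class of dilation
matrices. They turn a finite automaton into a mask whose scheme converges exactly
when every long word contains a forbidden factor.

In Section 5 we derive the complexity of convergence. For $M=pI_d$ we also show
that the contractivity test of~\cite{DS} may fail for exponentially many steps on
a convergent scheme, and we treat the continuity and the H\"older exponent of the
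refinable function.

\subsection*{2. Notation and preliminary information}

We write ${\bf e}_1,\dots,{\bf e}_d$ for the unit vectors of $\rd$, $|x|$ for the
maximum norm, and $I=I_d$ for the unit matrix. A {\em dilation matrix} $M$ is a
$d\times d$ integer matrix with all eigenvalues outside the closed unit disc. By
$D$ we denote a set of representatives of $\zd/M\zd$ containing $0$. The matrix $M$
is always fixed, and constants may depend on it.

A {\em mask} is a sequence $a_\alpha\ge0$, $\alpha\in\zd$, with finite support
$\Omega$, such that
\begin{equation}\label{sum}
\sum_{\alpha'\in\zd}a_{\alpha-M\alpha'}=1,\qquad\alpha\in\zd .
\end{equation}
Condition (\ref{sum}) is necessary for convergence. If a finite set $\Omega$ meets
every coset of $M\zd$, {\em the mask of $\Omega$} is the mask with support $\Omega$
whose nonzero coefficients are equal within each coset. For $f\in\ell_\infty(\zd)$
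put
$$
(Sf)_\alpha=\sum_{\alpha'\in\zd}a_{\alpha-M\alpha'}f_{\alpha'},\qquad
(\nabla f)_\alpha=(f_\alpha-f_{\alpha-{\bf e}_i})_{i=1}^d .
$$
The scheme $S$ {\em converges} if for every $f$ there is a continuous function
$S^\infty f$ with $\|S^tf-S^\infty f(M^{-t}\cdot)\|_\infty\to0$ as $t\to\infty$.
The {\em refinable function} $\phi$ is the compactly supported distribution with
integral 1 satisfying
\begin{equation}\label{ref}
\phi(x)=\sum_{\omega\in\Omega}a_\omega\phi(Mx-\omega).
\end{equation}
It is nonnegative, being an infinite convolution of probability measures.

\medskip\noindent{\bf Proposition A} {\em If
$\|\nabla S^tf\|_\infty\le C\mu^t\|f\|_\infty$ for some $C$ and $\mu<1$ and for all
$t$ and $f$, then $S$ converges. If $S$ converges, then $\phi$ is continuous, and it
is the limit function of the Kronecker sequence.}

\medskip
See~\cite{HJ}. The first statement is also contained in the proof of Theorem $13'$
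in~\cite{DS}.

A mask with rational coefficients can be presented in two ways. In the {\em array
form} all $a_\alpha$ with $\alpha$ in a cube $[-N,N]^d\supset\Omega$ are written
down. In the {\em list form} only the pairs $(\omega,a_\omega)$, $\omega\in\Omega$,
are written down. Integers are in binary notation. PSPACE and EXPSPACE are the
classes of problems solvable in space $l^{O(1)}$ and $2^{l^{O(1)}}$ respectively,
where $l$ is the length of the data. Hardness refers to polynomial time many-one
reductions. Both classes are unchanged if nondeterminism is allowed (Savitch's
theorem), and no EXPSPACE-hard problem is in PSPACE (the space hierarchy theorem);
see~\cite{AB}.

An {\em automaton} is a deterministic finite automaton reading binary words. A
{\em factor} of a word is a block of consecutive letters. Given an automaton $\A$
and an integer $W$, we call a binary word {\em free} if none of its factors of
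length $W$ is accepted by $\A$. The pair $(\A,W)$ is {\em unavoidable} if the
lengths of free words are bounded. Otherwise, by compactness, there is a free word
which is infinite in both directions.

\subsection*{3. Auxiliary results}

\subsubsection*{3.1 Paths}

An {\em input} is a sequence $\eps_0,\eps_1,\ldots$ in $\zd$. A {\em path} for this
input is a sequence of points $y_t\in\zd$, indexed by an interval of times, such
that
\begin{equation}\label{path}
y_t=My_{t+1}+\eps_t-\omega_t,\qquad\omega_t\in\Omega .
\end{equation}
We call $\omega_t$ the {\em move} at time $t$. Going forward from $y_t$, one can use
exactly the moves $\omega_t\equiv\eps_t-y_t\pmod M$, and there is at least one of
them. Going backward from $y_{t+1}$, one can use any move. Two points {\em meet} if
some paths starting from them at time 0 are at the same point at some time. By
induction on $t$,
\begin{equation}\label{row}
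(S^tf)_\alpha=\sum a_{\omega_0}\cdots a_{\omega_{t-1}}f_{-y_t}
\quad\mbox{for}\quad\alpha=\sum_{s<t}M^s\eps_s-y_0,
\end{equation}
where the first sum is over all paths of $t$ steps from $y_0$. The weights add up
to 1.

For any sequence $z_t\in\zd$, the substitution
$$
y_t\mapsto y_t-z_t,\qquad\eps_t\mapsto\eps_t+Mz_{t+1}-z_t
$$
preserves paths and their moves. We call it a {\em change of origin}. It allows us
to make any input $D$-valued.

Let $\Omega\subset[-N,N]^d$, $N\ge1$. Take a norm in which $M^{-1}$ is a
contraction, and let $Y$ be the set of lattice points in the ball of radius $CN$
about the origin. For a suitable constant $C$, the set $Y$ contains
${\bf e}_1,\dots,{\bf e}_d$, and no path with a $D$-valued input leaves $Y$. Note
that $\#Y=O(N^d)$.

\begin{prop}\label{meet}
The following are equivalent:

{\rm(i)} $S$ converges;

{\rm(ii)} for every input, any two points meet;

{\rm(iii)} for every $D$-valued input, any two points of $Y$ meet by the time
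$4^{\#Y}$.
\end{prop}

\pf Assume (i). The $(\alpha,\alpha')$ entry of $S^t$ is
$\phi(M^{-t}\alpha-\alpha')+o(1)$, uniformly in $\alpha,\alpha'$. Hence two rows
whose indices differ by a fixed vector are uniformly close for large $t$. Each row
has sum 1 and at most $\#Y$ nonzero entries. So the supports of the two rows
intersect, and (ii) follows from (\ref{row}).

Suppose that (iii) fails for two points. The sets reachable from them at time $t$
form a pair of disjoint subsets of $Y$ for each $t=0,\dots,4^{\#Y}$. Some pair
occurs twice. If we repeat forever the part of the input between the two
occurrences, the points never meet. Thus (ii) implies (iii).

Assume (iii). Put $t=4^{\#Y}$, $\mu=\min_{\omega\in\Omega}a_\omega$ and
$$
{\rm osc}\,f=\sup_{\alpha\in\zd}\ \max_{y,y'\in Y}|f_{\alpha-y}-f_{\alpha-y'}| .
$$
Write $\alpha=\sum_{s<t}M^s\eps_s+M^t\alpha'$ with $\eps_s\in D$. By (\ref{row}),
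the numbers $(S^tf)_{\alpha-y}$, $y\in Y$, are averages of the $f_{\alpha'-z}$,
$z\in Y$. Any two of these averages give weight at least $\mu^t$ to a common term.
Hence ${\rm osc}\,S^tf\le(1-\mu^t)\,{\rm osc}\,f$. Since also
$\|Sf\|_\infty\le\|f\|_\infty$ and $\|\nabla f\|_\infty\le{\rm osc}\,f$,
Proposition A gives (i).\epf

\subsubsection*{3.2 Words}

\begin{lem}\label{tm}
Let $\cal T$ be a deterministic one-tape Turing machine which halts on every word
$x$ and uses at most $\sigma(x)$ cells, where $\sigma(x)$ exceeds the length of $x$.
There are constants $\ell,C$ and a polynomial time algorithm producing from $x$ an
automaton $\A_x$ with the following property. For every $W\ge C\sigma(x)$ divisible
by $\ell$, the pair $(\A_x,W)$ is unavoidable if and only if $\cal T$ accepts $x$.
\end{lem}

\pf We first use a larger alphabet. A letter consists of a tape cell (a symbol,
possibly with a state of $\cal T$) and four bits: a mark, a flag, a counter bit $b$
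and a carry $c$. On a window $u_0\ldots u_{w+1}$ of $w+2$ letters we impose the
following rules.

\begin{enumerate}
\item Exactly one of $u_2,\dots,u_{w+1}$ is marked.
\item If $u_1$ is marked, then $c(u_1)=1$ and the flag of $u_1$ is $b(u_0)c(u_0)$.
Otherwise $c(u_1)=b(u_0)c(u_0)$, and $u_0,u_1$ have the same flag. In both cases
$b(u_{w+1})\equiv b(u_1)+c(u_1)\pmod2$.
\item If $u_0$ is marked and flagged, the cells from $u_0$ up to the next mark form
the initial configuration on $x$, padded with blanks.
\item If $u_{w+1}$ is not flagged, its cell is what the cell of $u_1$ becomes after
one step of $\cal T$. This is a function of $u_0,u_1,u_2$. A mark indicates the left
end of the tape, a halting configuration is repeated, and the function is defined
arbitrarily on triples which do not occur in configurations.
\item The cell of $u_0$ does not contain the accepting state.
\end{enumerate}

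Consider a two-sided infinite word all of whose windows obey the rules. The marks
cut it into rows of length $w$. The counter increases by 1 modulo $2^w$ from each
row to the next, and a row is flagged when its counter is 0. Each flagged row starts
a record of the first $2^w$ configurations of $\cal T$ on $x$. If $w$ exceeds a
suitable multiple of $\sigma(x)$, the machine halts within this record. So such a
word exists if and only if $\cal T$ does not accept $x$.

Label the letters by binary strings $i_1\ldots i_r$ of a fixed length, and encode a
letter as $110\,i_10\,i_20\ldots i_r0$. Put $\ell=2r+3$ and $W=\ell(w+2)$. Let
$\A_x$ accept a word in two cases: its first $2\ell$ bits are not a factor of a
concatenation of code words, or it is the code of a window violating a rule. In a
concatenation of code words, $11$ occurs only at the beginning of a code word. It
follows that the two-sided infinite free words are exactly the codes of the words
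considered above. The automaton has to store the first three letters and the latest
letter, count marks up to two, and compare a prefix with $x$. So it does not depend
on $W$, and it can be built in polynomial time.\epf

\begin{lem}\label{counter}
There are an automaton $\A$ and an integer $\ell$ such that for every $W\ge4\ell$
divisible by $\ell$ the pair $(\A,W)$ is unavoidable, but has a free word of length
at least $2^{W/\ell-2}$.
\end{lem}

\pf In the previous proof keep only rules 1 and 2, and forbid flagged letters. Then
there is no two-sided infinite free word. The rows with counters $0,\dots,2^w-2$
give a free word of length at least $2^w$.\epf

The next lemma lets an automaton count to a large $W$ with the help of a delay.

\begin{lem}\label{delay}
Let $\A$ have $n_\A$ states, and let $K,j$ be positive integers with
$2^j\ge2Kn_\A$. Put
\begin{equation}\label{par}
k=2j+3,\qquad J=K2^{jK},\qquad W=kJ .
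\end{equation}
In time $2^{O(j)}$ one can tabulate a partial function $F(q,\gamma,X)$ of
$q,\gamma\in\{0,1\}^j$ and $X\in\{0,1\}^k$, whose values are pairs $(q',\gamma')$ of
the same kind or the symbol {\rm stop}, with the following property. For any
$X_1,\dots,X_J\in\{0,1\}^k$ the recursion
\begin{equation}\label{rec}
q_1=\gamma_1=\dots=\gamma_K=0,\qquad(q_{i+1},\gamma_{i+K})=F(q_i,\gamma_i,X_i)
\end{equation}
is defined for $i<J$, and $\gamma_{J+1}=\dots=\gamma_{J+K-1}=0$. The value
$F(q_J,\gamma_J,X_J)$ is {\rm stop} if $\A$ accepts $X_1\ldots X_J$, and is undefined
otherwise.
\end{lem}

\pf Let $q$ encode a state of $\A$, a position modulo $K$ and a carry. The word
$q=0$ stands for the initial state, position 0 and carry 1. The function $F$ feeds
$X$ to $\A$, advances the position, and adds the carry to the number $\gamma$ modulo
$2^j$. This gives $\gamma'$ and a new carry. Position $K-1$ is treated differently.
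If the new carry there is 0, it is replaced by 1. If it is 1, then $F$ is stop or
undefined, according to whether the new state of $\A$ is accepting or not. Thus every
$K$ steps add 1 to a $K$-digit counter in base $2^j$. The counter first overflows at
step $J$, and the $K-1$ digits written just before that step are zeros.\epf

\subsection*{4. Construction of masks}

Throughout this section $\A,K,j,k,J,W,F$ are as in Lemma~\ref{delay}. We construct a
set $\Omega$ whose scheme converges if and only if $(\A,W)$ is unavoidable.

Both constructions follow one plan. For special inputs there is a set which no path
can leave. Points which are not caught in this way meet each other, and they can be
led to a distinguished point $y^*$. So the only question is whether $y^*$ can enter
the set. A path that does so is rigid when it is traced backward: it has to carry
out the recursion (\ref{rec}) on a factor of the input. For this reason we read
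factors of the input in the order of decreasing time.

We begin with matrices having large eigenvalues, where the mechanism is easier to
see. The two subsections are independent of each other.

\subsubsection*{4.1 Matrices with large eigenvalues}

Let $d\ge1$, and let all eigenvalues of $M$ be at least 60 in modulus. Choose a norm
with $\|M^{-1}\|\le1/59$, scaled so that a shortest nonzero vector $g\in\zd$ has norm
1. Then
\begin{equation}\label{mult}
rg\notin M\zd\quad\mbox{for all integers $r$ with }0<|r|<59 .
\end{equation}
Take $D$ containing $0$ and $g$, and put
$$
\rho=\max_{z\in D}\|z\|+2\|Mg\|,\qquad\nu=(K+1)k-1 .
$$
We assume that $j$ is so large that $59^\nu\ge200\rho$.

For a word $c=c_1\ldots c_l$ of integers write $[c]=\sum_ic_iM^{l-i}g$. Arithmetic
operations on words are entrywise. Put
$$
o=[7,\dots,7],\qquad y^*=[-2,\dots,-2]\qquad(\nu\mbox{ entries each}),
$$
and $\lambda(q,\gamma)=3\,[000q\gamma]$. The binary word $000q\gamma$ has length $k$.

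\medskip\noindent{\bf ALGORITHM 1}

{\bf Input:} the function $F$. \quad{\bf Output:} a set $\Omega\subset\zd$.

{\bf Step 1.} For each $(q,\gamma,X)$ in the domain of $F$ put
$$
\psi(q,\gamma,X)=
\begin{cases}
7M^{Kk-1}g+M^{(K-1)k}\lambda(q',0)+\lambda(0,\gamma')&\mbox{if }F=(q',\gamma'),\\
10M^{Kk-1}g&\mbox{if }F=\mbox{stop}.
\end{cases}
$$

{\bf Step 2.} Include in $\Omega$ the following moves, for $b=0,1$ and for all
parameters for which $\psi$ is defined:
$$
\begin{array}{ll}
\mbox{idle:}&bg,\\
\mbox{start:}&M^{Kk}[2X-1]-o-\psi(0,0,X)+bg,\\
\mbox{shift:}&(M-I)o+bg,\\
\mbox{test:}&(M-I)o+7M^\nu g+M^{Kk}\big(\lambda(q,\gamma)+[2X-1]\big)
-\psi(q,\gamma,X)+bg,\\
\mbox{final:}&Mo+10M^\nu g-y^*+bg.
\end{array}
$$

{\bf Step 3.} Include the {\em steering} moves $(M-I)y^*+z$, $z\in\zd$,
$\|z\|\le2\rho$, except those congruent to $0$ or $g$ modulo $M$.\epf

Each move has the form $[c]+z$, where $c$ has $\nu+1$ entries of modulus at most 17,
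and $z=0$ except for steering moves. We call $c_1$ the {\em leading entry} of the
move. Its values are
$$
\begin{array}{c|c|c|c|c|c}
\mbox{steering}&\mbox{idle}&\mbox{start}&\mbox{shift}&\mbox{test}&\mbox{final}\\
\hline -2&0&\pm1&7&13,\ 15&17
\end{array}
$$
The last entry of a start, shift, test or final move is $b-7$, $b-10$ or $b+2$. By
(\ref{mult}), the moves $0$ and $g$ are therefore alone in their cosets. All other
cosets contain steering moves.

\begin{theo}\label{big}
Let $\Omega$ be given by Algorithm 1. The scheme with the mask of $\Omega$ converges
if and only if $(\A,W)$ is unavoidable.
\end{theo}

The proof needs a lemma. In it the input takes values in $\{0,g\}$. We write it as
$\eps_tg$ with $\eps_t\in\{0,1\}$. For such an input, a path which is at the point
$0$ stays there.

\begin{lem}\label{queue}
{\rm(i)} If $\A$ accepts $\eps_{T-1}\ldots\eps_{T-W}$ and $T>W+\nu$, there is a path
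from $y^*$ at time $T-W-\nu-1$ to $0$ at time $T$.

{\rm(ii)} If there is a path from $y_0=y^*$ to $0$, then $\A$ accepts a factor of
length $W$ of the input.
\end{lem}

\pf We trace paths backward from $y_T=0$. Let $b_t$ be the parameter $b$ of the move
at time $t$. Put $\delta_t=\eps_t-b_t\in\{0,\pm1\}$ for $t<T$, and $\delta_t=0$ for
$t\ge T$. Note that $\delta_t=1$ forces $\eps_t=1$, and $\delta_t=-1$ forces
$\eps_t=0$.

Suppose that $y_{t_1+1}=[\delta_{t_1+\nu}\ldots\delta_{t_1+1}]$ at some time $t_1$.
Cut $\eps_{t_1+\nu}\eps_{t_1+\nu-1}\ldots$ into blocks $X_1,X_2,\ldots$ of length
$k$, and cut $\delta$ in the same way into $\delta^{(1)},\delta^{(2)},\ldots$ Define
$q_i,\gamma_i$ by (\ref{rec}), and put $t_i=t_1-(i-1)k$. We say that the path is
{\em correct down to $t_i$} if the following holds. The move at $t_1$ is the start
move with parameter $X_1$. The move at $t_r$, $2\le r\le i$, is the test move with
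parameters $(q_r,\gamma_r,X_r)$. The moves between these times are shifts. Finally,
$\delta^{(r)}=2X_r-1$ for $r\le i$.

A shift acts by $y_t-o=M(y_{t+1}-o)+\delta_tg$. Hence, by induction on $i$, a path
which is correct down to $t_i$ satisfies
\begin{equation}\label{state}
y_{t_i}=o+[\delta^{(i+1)}\ldots\delta^{(i+K)}]
+\sum_{r=1}^{K-1}M^{(K-r)k}\lambda(0,\gamma_{i+r})+\psi(q_i,\gamma_i,X_i).
\end{equation}

(i) Choose $b_t=1-\eps_t$ for $T-W\le t<T$, and $b_t=\eps_t$ for smaller $t$. Make
$\nu$ idle moves, so that $t_1=T-\nu-1$, and continue correctly down to $t_J$. By
Lemma~\ref{delay} and (\ref{state}), $y_{t_J}=o+10M^{Kk-1}g$. Then $k-1$ shifts lead
to $o+10M^{\nu-1}g$, and a final move leads to $y^*$.

(ii) Put $\|y\|_*=\|M^{-\nu}y\|$. We have $\|\omega-\eps_tg\|_*\le18$ for all moves,
and $\|y^*\|_*\le2/58$. So $\|y_t\|_*\le18/58$ along the whole path. Suppose that
$y_t=[c]$, where $c$ has $\nu$ entries of modulus at most 18 and $c_1\ne-2$. We claim
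that
\begin{equation}\label{match}
t>0,\quad\mbox{and the leading entry of $\omega_{t-1}$ is $c_1$.}
\end{equation}
Indeed, $\|M^{1-\nu}(y_t-y^*)\|\ge1-20/58$, so $t>0$. If the leading entry were not
$c_1$, then (\ref{path}) would give $\|y_{t-1}\|_*\ge1-35/58-1/100>18/58$.

Now go backward from $y_T=0$. By (\ref{match}), the moves are idle, and
$y_t=[\delta_{t+\nu-1}\ldots\delta_t]$, until the first entry of this word becomes
nonzero. This must happen before time 0 is reached. The next move is then a start
move. Let $t_1$ be its time.

We show by induction that the path is correct down to $t_i$ for all $i\le J$. Suppose
that everything is as required down to the time $t_i+1$, and that the move at $t_i$
is a start move ($i=1$) or a test move ($i>1$) with some parameters $(q,\gamma,X)$.
For a start move, $q=\gamma=0$. Then (\ref{state}) holds with $\psi(q,\gamma,X)$ as
the last term and with an additional term $M^{Kk}[\mu]$, where
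$$
\mu=3\,(000q_i\gamma_i)-3\,(000q\gamma)+\delta^{(i)}-(2X-1).
$$
The entries of $\mu$ are at most 5 in modulus, and $\mu_1=0$ by (\ref{match}). So
$y_{t_i}$ is given by a word of $\nu$ entries lying between 2 and 18, which begins
with $7+\mu_2,\dots,7+\mu_k$. The only leading entry between 2 and 12 is 7. Applying
(\ref{match}) $k-1$ times, we see that the next $k-1$ moves are shifts and that
$\mu=0$.

The entries of $\delta^{(i)}-(2X-1)$ are at most 2 in modulus. Hence $\mu=0$ gives
$(q,\gamma)=(q_i,\gamma_i)$ and $\delta^{(i)}=2X-1$, and the last equality forces
$X=X_i$. So the path is correct down to $t_i$. If $i<J$, the first entry after the
shifts is 13, 14 or 15, and by (\ref{match}) the move at $t_{i+1}$ is a test move.
This completes the induction. In particular $F(q_J,\gamma_J,X_J)$ is defined, so $\A$
accepts $X_1\ldots X_J$.\epf

{\bf Proof of Theorem~\ref{big}.} If $(\A,W)$ is not unavoidable, take an infinite
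free word as the input. By Lemma~\ref{queue}(ii) the points $0$ and $y^*$ do not meet,
and the scheme diverges by Proposition~\ref{meet}.

Let $(\A,W)$ be unavoidable, and let $\eps$ be any $D$-valued input. Call $y_t$
{\em idle} if $\eps_t-y_t$ is congruent to $0$ or $g$. In that case the next move is
forced. Suppose that $y_t$ is not idle, and take $z\in D$ congruent to
$\eps_t-y_t+y^*$. The steering moves with parameters $z$, $z+Mg$, $z+2Mg$ are
available. They lead to three pairwise incongruent points. One of these is not idle,
and it satisfies
$$
\|y_{t+1}-y^*\|\le(\|y_t-y^*\|+2\rho)/59 .
$$
Continuing in this way, we get a path which is never again idle and has
$\|y_t-y^*\|\le\rho$ for large $t$. At any such time the steering move with parameter
$\eps_t-y_t+y^*$ leads to $y^*$. Thus a point whose path is not always idle can be at
$y^*$ at every sufficiently large time. Two such points meet.

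If the paths of two points are always idle, then
$\|y_{t+1}-y'_{t+1}\|\le(\|y_t-y'_t\|+1)/59$. The distance eventually falls below 1,
so the points meet.

In the remaining case exactly one of the paths is always idle. Take it as the origin.
It becomes the constant path $0$, and the input becomes $\{0,g\}$-valued. This input
has accepted factors of length $W$ at arbitrarily large times. So the other point can
go to $y^*$ and, by Lemma~\ref{queue}(i), from there to $0$.
Proposition~\ref{meet} gives the convergence.\epf

\subsubsection*{4.2 The case $M=pI_2$}

Let $p\ge2$ be an integer. For small $p$ the leading entries used above cannot be
told apart. We use the two coordinates $y=(h,v)$ instead. The second coordinate,
called the {\em row}, serves as a clock. The data are stored in the {\em slope}
$ph/v$, and a wrong move takes the point out of a sector. Put
$$
L=9k,\quad\beta=p^L,\quad n=\beta^K(\beta-1)+1,\quad B=p(n-1),\quad Z=(p-1)n,
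$$
$$
R=\{Z,\,B,\,pn\}\cup\{(p-1)B+e:\ -p<e\le p^2-p,\ \ e\not\equiv-1\ ({\rm mod}\ p)\}.
$$
Note that $\beta\ge p^{45}$, $n\equiv1\pmod p$ and $R\subset[Z,(p-1)pn]$.

From now on digits are taken in base $p$. Encode bits by the {\em code words}
$$
c(0)=100000000,\qquad c(1)=100010000 .
$$
A word of digits is {\em regular} if it is a factor of a concatenation of code words.
Let $E$ be the union of $[1,1+p^{-19})$ and the set of those $\xi\in[1/p,1)$ whose
first 19 digits are not regular. It contains $[0.8,0.9]$, since these numbers begin
with $11$ if $p=2$, and with a digit greater than 1 if $p\ge3$.

For $X\in\{0,1\}^k$ let $c(X)$ be the integer whose $L$ digits are the code of $X$,
and let $\langle X\rangle=\sum_iX(i)p^{9(k-i)}$, where $X(i)$ is the $i$-th bit. Put
$$
r(q)=\langle000\,q\,0\ldots0\rangle,\qquad s(\gamma)=\langle0\ldots0\,\gamma\rangle,
\qquad A(q,\gamma,X)=c(X)+r(q)+s(\gamma).
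$$
The bits of $q$ and $\gamma$ occupy the last digits of distinct code words, and the
first three code words are left unchanged. So $A$ is injective, and
$1/p\le A/\beta\le1.1/p$.

\medskip\noindent{\bf ALGORITHM 2}

{\bf Input:} the function $F$. \quad
{\bf Output:} $\Omega=\{0\}\cup\Omega_1\cup\Omega_2\cup\Omega_3\subset\z^2$.

{\bf Step 1.} With integer $i$ and $b$, put
$$
\Omega_1=\{(\lfloor\rho/p\rfloor+i\beta^{K-1}+b,\ \rho):\
\rho\in R,\ 0\le i<p\beta,\ |b|\le2p\}.
$$

{\bf Step 2.} For each $(q,\gamma,X)$ in the domain of $F$ put
$$
\psi(q,\gamma,X)=
\begin{cases}
\beta^{K-1}r(q')+s(\gamma')&\mbox{if }F=(q',\gamma'),\\
\beta^{K-1}\lceil(0.8-1/p)\beta\rceil&\mbox{if }F=\mbox{stop},
\end{cases}
$$
and include in $\Omega_2$ the point $(\beta^KA(q,\gamma,X)-\psi(q,\gamma,X),\ B)$.

{\bf Step 3.} Put
$\Omega_3=\{((u-\beta)\beta^{K-1},\ B):\ u\in\z,\ u/\beta^2\in E\}$.\epf

The set $\Omega_1$ meets every coset. The slopes of its points differ from 1 by at
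most $4p^2/\beta<p^{-18}$. Since $0\le\psi\le\beta^K$, a point of $\Omega_2$ has slope
between $(A-1)/(\beta-1)$ and $A/(\beta-1)$. A point of $\Omega_3$ has slope
$(u-\beta)/(\beta^2-\beta)$. Therefore
\begin{equation}\label{cone}
\mbox{all nonzero moves have slopes in }\ [0.75/p,\ 1+p^{-18}].
\end{equation}

We call an input {\em horizontal} if it has the form $\eps_t{\bf e}_1$ with digits
$\eps_t\in\{0,\dots,p-1\}$. The only row of $\Omega$ congruent to $-1$ modulo $p$ is
$Z$, and $(n+Z)/p=n$. So, for a horizontal input, a path which is in row $n$ stays
there. Put
$$
y^*=(n-1,\ B),\qquad y^\circ=((n-1)/p,\ n+1).
$$

\begin{theo}\label{scalar}
Let $\Omega$ be given by Algorithm 2. The scheme with the mask of $\Omega$ converges
if and only if $(\A,W)$ is unavoidable.
\end{theo}

We prove three lemmas first.

\begin{lem}\label{steer}
{\rm(i)} For a horizontal input, every point $y$ outside row $n$ can be at $y^*$ at
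every sufficiently large time. There is $\tau=O(\log n)$ such that for $|y|\le p^2n$
this holds at all times $t\ge\tau$.

{\rm(ii)} If two points do not meet for some input, then after a change of origin the
input is horizontal and exactly one of the points is in row $n$.
\end{lem}

\pf We use only moves from $\Omega_1$ with $i=0$. In each row $\rho\in R$ they form a
run of $4p+1$ consecutive points, so the first coordinate never restricts the choice
of $\rho$.

Two points in the same row meet. Indeed, let both use the same $\rho$, the first one
with $0\le b<p$. The second one can choose its $b$ so that the horizontal difference
is divided by $p$ and rounded toward zero. In the same way, for a horizontal input, a
point in row $B$ can use $\rho=(p-1)B$ to stay in that row while $h-(n-1)$ is divided
by $p$ and rounded toward zero. So it can reach $y^*$ and stay there. It remains to
study the rows.

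Let the input take values in $\{0,\dots,p-1\}^2$, and let $\eps''_t$ be its second
coordinate. Consider the $p$-adic integer
$V_t=v_t-\sum_{l\ge0}p^l\eps''_{t+l}$ (here $p$ need not be prime). A move in row
$\rho$ acts by $V\mapsto(V+\rho)/p$. For a horizontal input, $V$ is the row itself.

Let $V\ne n$. As long as $V\equiv1\pmod p$, use $\rho=Z$. This divides $V-n$ by $p$,
so it ends after finitely many steps. Next use $\rho=(p-1)B+e$ with
$e\equiv-V\pmod{p^2}$. Since $p^2$ divides $B$, we obtain $V=B+px$ with a $p$-adic
integer $x$. From then on the rows $(p-1)B+pl$, $0\le l<p$, allow us to iterate the map
$$
\Phi(x)=(x+l)/p,\qquad0\le l<p,\quad l\equiv-x\ ({\rm mod}\ p).
$$

If $V\in\z$, then $\Phi(x)=\lceil x/p\rceil$. So $x$ arrives at 0 if $x\le0$, and at 1
otherwise. For $x=1$ we have $V=pn$. Then $\rho=B$ gives $V=2n-1$, and $KL$ moves with
$\rho=Z$ give $V=n+\beta-1$. This equals $B+px$ with a negative integer $x$. Thus every
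integer $V\ne n$ can be brought to $B$ and kept there. If $|y|\le p^2n$ and the input
is horizontal, each of the boundedly many stages takes $O(\log n)$ steps. This
proves (i).

Now consider two points. The difference $V-V'$ is an integer at all times. If both
numbers are integers different from $n$, both can be brought to $B$. If they are not
integers, bring both to the form $B+px$ and iterate $\Phi$. For $l\in\z$ the difference
$\Phi(x+l)-\Phi(x)$ is $\lfloor l/p\rfloor$ or $\lceil l/p\rceil$. So eventually the two
values are equal or have the form $x,\ x+1$. The second alternative persists only if
all further iterates of $x$ are divisible by $p$. Then $x=0$, which is impossible
because $x\notin\z$. In all these cases, and also if $V=V'=n$, the points can reach the
same row, and so they meet.

In the remaining case $V'=n\ne V$. The sums $\sum_{l\ge0}p^l\eps''_{t+l}$ are then
integers. Subtracting them from the rows is the change of origin required in (ii).\epf

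In the next two lemmas the input is horizontal. We extend it to negative times, by
zeros unless stated otherwise, and put
$$
\theta_t=\sum_{l\ge1}p^{-l}\eps_{t-l},\qquad P_t=y_t+\theta_t{\bf e}_1 .
$$
Then (\ref{path}) takes the form
\begin{equation}\label{real}
P_t=pP_{t+1}-\omega_t .
\end{equation}
A {\em round with the move $\omega$} consists of $L$ backward steps, of which the first
$L-1$ use the move $0$ and the last uses $\omega$. It takes $P$ to $\beta P-\omega$. A
round with a move $(h,B)$ takes row $p\beta^K$ to itself, and it changes the slope by
\begin{equation}\label{round}
\xi\mapsto\beta\xi-h/\beta^K .
\end{equation}

Suppose that $\eps_{T-1}\eps_{T-2}\ldots$ begins with the codes of blocks
$X_1,X_2,\ldots\in\{0,1\}^k$. With $q_i,\gamma_i$ from (\ref{rec}), put
\begin{equation}\label{xi}
\xi_i=\theta_{T-(i-1)L}+\beta^{-1}r(q_i)+\sum_{l=0}^{K-1}\beta^{-l-1}s(\gamma_{i+l}).
\end{equation}
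Thus $\xi_1=\theta_T$. We have $\beta\theta_{T-(i-1)L}=c(X_i)+\theta_{T-iL}$. So, by
(\ref{round}), a round with the move of $\Omega_2$ having parameters $(q,\gamma,X)$
takes $\xi_i$ to
\begin{equation}\label{next}
A(q_i,\gamma_i,X_i)-A(q,\gamma,X)+\eta,
\end{equation}
where
$$
\eta=\theta_{T-iL}+\sum_{l=1}^{K-1}\beta^{-l}s(\gamma_{i+l})+\beta^{-K}\psi(q,\gamma,X).
$$
If $(q,\gamma,X)=(q_i,\gamma_i,X_i)$ and $i<J$, the result is $\xi_{i+1}$.

The ones in a regular word are at least four places apart. So if at least three code
words follow the code of $X_i$, then $1/p\le\theta_{T-iL}\le16/(15p)+p^{-27}$. In that
case
\begin{equation}\label{eta}
\eta\in[0.8,\,0.9]\ \mbox{ if }F(q,\gamma,X)=\mbox{stop},\qquad
\eta\in[1/p,\,1.1/p]\ \mbox{ otherwise}.
\end{equation}

\begin{lem}\label{enter}
Let $(\A,W)$ be unavoidable. For every horizontal input there are paths which start
from $y^*$ at arbitrarily large times and reach row $n$.
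\end{lem}

\pf From any point of row $p$, a move of $\Omega_1$ with $\rho=B$ leads forward to row
$n$. We therefore start at a large time $T$ from $y_T=(0,p)$ or $y_T=(1,p)$, and go
backward to $y^*$ in a number of steps which is bounded independently of $T$. First we
make $KL$ zero moves. They lead to row $p\beta^K$ with the slope $\theta_T$ or
$1+\theta_T$.

We claim that for arbitrarily large $T$ a slope in $E$ can be reached in this row. This
is clear if $\theta_T\in E$ or $1+\theta_T\in E$ for infinitely many $T$. Suppose the
contrary. Then at large times the input has no 19 consecutive zeros, and each of its
factors of length 19 beginning with a nonzero digit is regular. So all nonzero digits
are ones, and the distances between consecutive ones are 4, 5 or 9. Moreover, 4 is
followed by 5, while 5 and 9 are followed by 4 or 9. Hence, apart from finitely many
digits, the input is the code of an infinite binary word. This word has accepted factors
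$X_1\ldots X_J$ at arbitrarily large times. Let the code of such a factor begin with
$\eps_{T-1}$. Make $J$ rounds with the moves of $\Omega_2$ having parameters
$(q_i,\gamma_i,X_i)$. By (\ref{next}) and (\ref{eta}) we arrive at a slope in
$[0.8,0.9]\subset E$. The claim is proved.

Let now $\xi\in E$ be the slope in row $p\beta^K$. For $P=(H,v)$ put $G=H-v/p$. The
integer $u=\lfloor\beta^2\xi\rfloor$ defines a move of $\Omega_3$, and a round with this
move gives
\begin{equation}\label{G}
0\le G<\beta^{K-1}.
\end{equation}
A round with a move of $\Omega_1$ having $\rho\in\{B,pn\}$ and $b=0$ takes $G$ to
$\beta G-i\beta^{K-1}$. So $i$ can be chosen to preserve (\ref{G}). Make one such round
with $\rho=pn$ and then $K-1$ such rounds with $\rho=B$. The successive rows are
$$
p(\beta^K-1),\ \ p(\beta^K-\beta),\ \dots,\ p(\beta^K-\beta^{K-1}).
$$
One more round, with the move $0$, leads to a point $(n-1+x,\,B)$ of the path with
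$0\le x<\beta^K$. Finally, make single backward steps with moves of $\Omega_1$ having
$\rho=(p-1)B$, $b=\eps_t$ and $i=\lfloor px/\beta^{K-1}\rfloor$. Such a step preserves the
row and replaces $x$ by the remainder of $px$ modulo $\beta^{K-1}$. After $KL$ steps
$x=0$, and we are at $y^*$.\epf

\begin{lem}\label{avoid}
Let a horizontal input begin with digits $\eps_0,\dots,\eps_{9\Lambda-1}$ such that
$\eps_{9\Lambda-1}\ldots\eps_0$ is the code of a free word. Then no path from $y_0=y^*$
or $y_0=y^\circ$ reaches row $n$ by the time $9\Lambda$. All these paths satisfy
$|y_t|\le p^2n$.
\end{lem}

\pf Extend the given digits in both directions by code words. The point $P_0$ lies in
the sector
$$
\Gamma=\{(H,v):\ 0<v<pn,\ \ 0.75/p\le pH/v\le1+p^{-18}\}.
$$
The rows of all moves lie in $[0,(p-1)pn]$. So (\ref{cone}) and (\ref{real}) give
$P_t\in\Gamma$ for all $t\ge0$. This proves the last statement.

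We first note which backward steps are possible from a point $P_t$ of slope at most
$1.1/p$ whose row $v_t$ is one of $p,p^2,\dots,\beta^{K+1}$. Neither $B$ nor $n+1$ is a
power of $p$, so $t>0$. By (\ref{real}), the slope of $P_t$ is an average of the slopes of
$P_{t-1}$ and $\omega_{t-1}$. If $\omega_{t-1}\in\Omega_1$, its weight in this average is at
least $Z/(p\beta^{K+1})>0.49$. The average is then at least
$$
0.49\cdot0.99+0.51\cdot0.75/p>1.1/p,
$$
a contradiction. If $v_t<\beta^{K+1}$, a move in row $B$ would give $v_{t-1}<0$. If
$v_t=\beta^{K+1}$, the move $0$ would give $v_{t-1}>pn$. Hence
\begin{equation}\label{clock}
\omega_{t-1}=0\ \mbox{ if }v_t<\beta^{K+1},\qquad
\omega_{t-1}\in\Omega_2\cup\Omega_3\ \mbox{ if }v_t=\beta^{K+1}.
\end{equation}

Suppose that a path reaches row $n$ for the first time at $T+1\le9\Lambda$. Then
$v_T=pn-\rho$, where $\rho$ is a row of $\Omega$ with $0<\rho<pn$ and $\rho\ne Z$. The only
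such row is $B$. So $v_T=p$, and the slope of $P_T$ is $h_T+\theta_T$. Since
$p^{-9}\le\theta_T\le16/(15p)$ and $P_T\in\Gamma$, we have $h_T=0$. The first digit of
$\theta_T$ is 1, for otherwise $\theta_T\le16/(15p^2)<0.75/p$. By (\ref{clock}) the path
goes backward by zero moves to row $p\beta^K$, where its slope is $\theta_T$.

Consider a point of the path in row $p\beta^K$ whose slope $\xi$ has the following three
properties: $\xi\le1.1/p$; the first 19 digits of $\xi$ are regular; the next nine digits
include a zero and a nonzero digit. By (\ref{clock}) the path makes a full round from this
point, with a move from $\Omega_2\cup\Omega_3$. The new slope lies in $(0,2)$. So
(\ref{round}) gives
$$
|\xi-A(q,\gamma,X)/\beta|<2/\beta\qquad\mbox{or}\qquad|\xi-u/\beta^2|<1/\beta,
$$
for a move from $\Omega_2$ or $\Omega_3$ respectively. By the third property, every number
at distance less than $p^{-28}$ from $\xi$ lies in $(0,1)$ and has the same first 19 digits
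as $\xi$. Such a number is not in $E$. Since $2/\beta<p^{-28}$, the move belongs to
$\Omega_2$, and $\xi$ has the same first 19 digits as $A(q,\gamma,X)/\beta$.

This applies to $\xi=\theta_T$. In particular, the sixth digit of $\theta_T$ is 0. So
$\eps_{T-1}$ is not the middle digit of $c(1)$, and it is therefore the first digit of a
code word. Hence $\eps_{T-1}\eps_{T-2}\ldots$ is the code of a sequence of blocks
$X_1,X_2,\ldots$, and the numbers $\xi_1,\dots,\xi_J$ are defined by (\ref{xi}). They all
have the three properties, because the terms with $r$ and $s$ change only the last digits
of code words, from the fourth code word on.

Suppose that the path is in row $p\beta^K$ with the slope $\xi_i$, $i\le J$. Then it makes
a round with a move from $\Omega_2$, and the new slope is (\ref{next}). By (\ref{eta}),
$1/p\le\eta\le0.9$. Since the new point is in $\Gamma$, the integer
$A(q_i,\gamma_i,X_i)-A(q,\gamma,X)$ must vanish. So the parameters of the move are
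$(q_i,\gamma_i,X_i)$, and for $i<J$ the new slope is $\xi_{i+1}$.

By induction the path makes $J$ such rounds. Thus $T\ge(K+J)L$, and $F(q_J,\gamma_J,X_J)$
is defined. So $X_1\ldots X_J$ is an accepted factor of the given free word, which is
impossible.\epf

{\bf Proof of Theorem~\ref{scalar}.} If $(\A,W)$ is not unavoidable, take the code of an
infinite free word as a horizontal input. By Lemma~\ref{avoid}, the point $y^*$ meets no
point of row $n$. So the scheme diverges by Proposition~\ref{meet}.

Let $(\A,W)$ be unavoidable, and suppose that two points do not meet. By
Lemma~\ref{steer}(ii) we may assume that the input is horizontal and that exactly one of
the points is in row $n$. By Lemmas~\ref{steer}(i) and~\ref{enter}, the other one can reach
row $n$ through $y^*$. Points in the same row meet, as was shown in the proof of
Lemma~\ref{steer}. This contradiction and Proposition~\ref{meet} give the convergence.\epf

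\subsection*{5. Subdivision schemes}

We now apply the masks of Section 4. Each of the two algorithms works in time $2^{O(j)}$
(recall that $K\le2^j$), and its output satisfies
\begin{equation}\label{size}
\#\Omega\le2^{O(j)},\qquad\Omega\subset[-N,N]^d\ \mbox{ with }\ N\le2^{O(jK)}.
\end{equation}
For $M=pI_d$, $d\ge3$, we take the tensor product of the mask from Algorithm 2 with $d-2$
copies of the mask $1-|\alpha|/p$, $|\alpha|<p$, of piecewise linear interpolation. The paths
of a tensor product are the products of paths of its factors. So Theorem~\ref{scalar} remains
true by Proposition~\ref{meet}, and (\ref{size}) still holds. The refinable function is
multiplied by hat functions of the new variables.

\subsubsection*{5.1 Convergence}

\begin{theo}\label{main}
Fix a dilation matrix $M$ of one of the following types:

{\rm a)} $M=pI_d$, where $p\ge2$ and $d\ge2$;

{\rm b)} $d\ge1$, and all eigenvalues of $M$ are at least $60$ in modulus.

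\noindent
The problem of deciding whether the subdivision scheme with a given nonnegative mask
converges is PSPACE-complete for masks in array form and EXPSPACE-complete for masks in list
form. In particular, no algorithm solves it for masks in list form in polynomial time or in
polynomial space.
\end{theo}

\pf By Proposition~\ref{meet}(iii), divergence can be verified as follows. Guess two points of
$Y$. Then guess $4^{\#Y}$ terms of the input one at a time, storing only a step counter and the
two reachable subsets of $Y$, and check that these subsets remain disjoint. This takes space
polynomial in $N$ and in the length of the data. The number $N$ is bounded by this length in
the array form, and is at most exponential in it in the list form. Savitch's theorem gives both
upper bounds.

For the lower bounds, let $\cal T$, $\sigma$, $\ell$, $C$ and $\A_x$ be as in Lemma~\ref{tm},
and let $l$ be the length of $x$. We choose $K$ divisible by $\ell$ and $j$ so that the
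assumptions of Section 4 hold for $\A=\A_x$, and so that $W\ge C\sigma(x)$ in (\ref{par}). By
Theorem~\ref{big} or~\ref{scalar}, the resulting scheme converges if and only if $\cal T$
accepts $x$.

If $\sigma(x)$ is a polynomial in $l$, we can take $K=\ell$ and $j=O(\log l)$. By (\ref{size}),
$N$ is polynomial in $l$, and the array is written in polynomial time. If
$\sigma(x)=2^{Q(l)}$ with a polynomial $Q$, we can take $K=O(Q(l))$ and again $j=O(\log l)$. By
(\ref{size}), the list has polynomially many entries of polynomial length, and it is written in
polynomial time.\epf

Type b) includes all sufficiently high powers of any dilation matrix. We have no result for
matrices outside the two types, such as the quincunx matrix or the univariate dilations
$3,\dots,59$.

For every mask there is a matrix subdivision operator $S_T$, called a difference scheme, such
that $\nabla S=S_T\nabla$. If $\|S_T^t\|_\infty<1$ for some $t$, then $S$
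converges~\cite[Theorem $13'$]{DS}. The next theorem shows how long one may have to wait for
such a $t$, whichever difference scheme is used.

\begin{theo}\label{slow}
Let $M=pI_d$, $p,d\ge2$. There are $c,C>0$ and, for infinitely many $N$, a convergent scheme
whose mask is nonnegative, is supported in $[-N,N]^d$, has at most $(\log N)^C$ nonzero
coefficients, and has the following property. For some sequence $f$ of zeros and ones,
$$
\|\nabla S^tf\|_\infty=\|\nabla f\|_\infty=1\quad\mbox{for all }\ t\le\exp(N^c).
$$
In particular, $\|S_T^t\|_\infty\ge1$ for all these $t$ and for every difference scheme $S_T$.
\end{theo}

\pf It suffices to consider $d=2$. Take $\A$ and $\ell$ from Lemma~\ref{counter}, a large
multiple $K$ of $\ell$, and the least $j$ with $2^j\ge2Kn_\A$. Algorithm 2 gives a convergent
scheme with $\Omega\subset[-N,N]^2$, $N=p^2n$. Here $\log N$ is of the order of $jK$, and
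$\#\Omega\le K^{O(1)}$. Since $W\ge2^{jK}$, there is a free word of length
\begin{equation}\label{long}
\Lambda\ge2^{W/\ell-2}\ge\exp(N^c).
\end{equation}
Use its code as a horizontal input. Let $f_\alpha=1$ if $\alpha_2=-n$, and $f_\alpha=0$
otherwise. For $t\le9\Lambda$, formula (\ref{row}) gives the value 0 if $y_0=y^\circ$, by
Lemma~\ref{avoid}. It gives the value 1 if $y_0=y^\circ-{\bf e}_2$, since this point is in row
$n$. It remains to note that $0\le S^tf\le1$.\epf

The bound is sharp up to the value of $c$. Indeed, by Proposition~\ref{meet}(iii), every
convergent scheme with a nonnegative mask supported in $[-N,N]^d$ satisfies
$\|\nabla S^tf\|_\infty<1$ for $0\le f\le1$ and $t=4^{\#Y}=\exp(O(N^d))$.

\subsubsection*{5.2 Smoothness}

A refinable function may be continuous although its scheme diverges. So continuity is a separate
question.

\begin{theo}\label{cont}
Let $M=pI_d$, $p,d\ge2$. Deciding whether the refinable function of a nonnegative mask is
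continuous is PSPACE-hard for masks in array form and EXPSPACE-hard for masks in list form.
Moreover, there is $c>0$ such that for large $N$ the continuous refinable functions of the
schemes constructed in Theorem~\ref{slow} have H\"older exponent at most $\exp(-N^c)$.
\end{theo}

Both parts rest on the following lemma.

\begin{lem}\label{mass}
Let $\Omega$ be given by Algorithm 2, and suppose that the refinable function $\phi$ of its mask
is continuous. Then $\phi=0$ on the line $x_2=B$. Moreover, there is $\mu>0$ such that, whenever
a free word of length $\Lambda$ exists,
\begin{equation}\label{low}
\max\{\phi(x):\ |x_2-B|\le p^{-9\Lambda i}\}\ge\mu\,(\#\Omega)^{-\tau i},\qquad i=1,2,\dots,
\end{equation}
where $\tau$ is the number from Lemma~\ref{steer}.
\end{lem}

\pf Put $U(\theta)=\sum_{h\in\z}\phi(\theta+h,n)$ and apply (\ref{ref}) to each term. The moves
in row $Z$ carry the whole weight of their cosets, so by (\ref{sum})
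$$
U(\theta)=U(p\theta)+\sum_{(u,\rho)\in\Omega,\ \rho\ne Z}a_{(u,\rho)}
\sum_{h\in\z}\phi(p\theta+ph-u,\ pn-\rho).
$$
The functions $U(\theta)$ and $U(p\theta)$ have the same integral over $[0,1]$. The remaining
terms are continuous and nonnegative, so they vanish. Taking $\rho=B$, we see that $\phi=0$ on
the line $x_2=p$. By (\ref{ref}), if $\phi$ vanishes on the line $x_2=v$, it also vanishes on the
line $x_2=pv-\rho$ for every row $\rho$ of $\Omega$. The proof of Lemma~\ref{enter} contains a
chain of such steps from row $p$ to row $B$, and this chain does not depend on unavoidability.
This proves the first statement.

For a horizontal input and $\zeta_0\in[0,1)^2$ put $\zeta_{t+1}=(\zeta_t+\eps_t{\bf e}_1)/p$. The
second coordinate of $\zeta_t$ lies in $[0,p^{-t}]$. Call $\phi(y+\zeta_t)$ the mass of the point
$y$ at time $t$. By (\ref{ref}),
$$
\phi(y+\zeta_{t+1})=\sum_{\omega\in\Omega}a_\omega\,\phi(py+\eps_t{\bf e}_1-\omega+\zeta_t).
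$$
So the mass travels along paths, and it is divided among the available moves in the proportions
$a_\omega\ge1/\#\Omega$.

Since $0\in\Omega$, the inequality $\phi(x)>0$ implies $\phi(x/p)>0$. Hence for some $\zeta_0$
there is positive mass outside row $n$. By Lemma~\ref{steer}(i), a part of it reaches $y^*$. We
may therefore choose $\zeta_0$ so that $\mu=\phi(y^*+\zeta_0)>0$. Now use as the input the code of
the free word, and after it $\tau$ zeros. By Lemma~\ref{avoid}, at time $9\Lambda$ all the mass
which started from $y^*$ lies outside row $n$, at points with $|y|\le p^2n$. By
Lemma~\ref{steer}(i), at least the fraction $(\#\Omega)^{-\tau}$ of it is at $y^*$ after $\tau$
more steps. Repeating this input $i$ times, we obtain (\ref{low}).\epf

{\bf Proof of Theorem~\ref{cont}.} Again it suffices to consider $d=2$. If $(\A,W)$ is
unavoidable, the scheme from Algorithm 2 converges, and $\phi$ is continuous. Otherwise $\Lambda$
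can be taken arbitrarily large. If $\phi$ were continuous, then (\ref{low}) with $i=1$ would
contradict the vanishing of $\phi$ on the line $x_2=B$. So for these masks continuity is
equivalent to convergence, and the reductions in the proof of Theorem~\ref{main} apply.

For the schemes of Theorem~\ref{slow}, suppose that $|\phi(x)-\phi(x')|\le C|x-x'|^\kappa$ for all
$x,x'$. Lemma~\ref{mass} gives $\mu(\#\Omega)^{-\tau i}\le Cp^{-9\Lambda\kappa i}$ for all $i$.
Letting $i\to\infty$, we get
$$
\kappa\le\frac{\tau\log_p\#\Omega}{9\Lambda}.
$$
The numerator is $O(\log^2N)$. The claim follows from (\ref{long}), with a smaller $c$.\epf

\end{document}
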